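\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examples}{Examples}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathsf S}
\newcommand{\hn}{\hat\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\crt}{\cT_{\rm Br}}
\DeclareMathOperator{\hgt}{ht}

\title{Critical tiltings and Brownian limits for multitype Bienaymé--Galton--Watson trees under almost additive conditionings}
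\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small We condition a multitype Bienaymé--Galton--Watson tree on its size and, up to a bounded error, on the values of finitely many parameters. The only assumption on the parameters is that they are additive up to a constant when an edge is deleted. If the offspring distribution is entire and the prescribed densities are interior to the feasible set, then the rescaled trees are tight, and all their limits have a density, bounded above and below, with respect to one fixed multiple of the Brownian tree. In this generality the density cannot be removed. The proof shows that the exponential tilting by any such parameter is critical, and lies within a bounded factor of a canonical law which converges exactly to a Kesten-like tree and to the Brownian tree.
\end{abstract}

\section{Introduction}

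A multitype Bienaymé--Galton--Watson tree (BGW tree) is the genealogy of a population whose members reproduce independently, with a law that depends on their type. Suppose that such a tree is critical, has finite variance, and is conditioned to have a large size $n$. Near its root it then resembles the infinite tree of Kesten \cite{Kes86}. With edges of length $n^{-1/2}$, it resembles the Brownian tree of Aldous \cite{Ald93}. One would like to know how robust this picture is: which constraints can be imposed on a large random tree without changing its shape?

The usual tool for this question is exponential tilting. One reweights the tree, without changing its conditional law, so that it becomes critical and the constraint becomes typical. See Janson \cite{Jan12} for one type. Thévenin \cite{The23} developed the method for several types and linear constraints on the numbers of vertices of each type. Linearity matters because the tilted tree is then again a BGW tree, to which known limit theorems apply.

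Many parameters of a tree are not of this kind. Spectral statistics, free energies of spin systems and packing numbers depend on the whole tree, and tilting by them destroys independence. We show here that independence is not needed. A branching property that holds up to a bounded factor already forces the exponent $3/2$ and the Brownian geometry. No locality, decay of interactions or Markov structure is assumed.

\paragraph{General notation}
We set $[K]=\{1,\dots,K\}$ and denote the Euclidean norm by $\|\cdot\|$. We write $f\lesssim g$ if $f$ is at most a constant times $g$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on the model, but not on the trees, words or lengths involved. The positive constants $c',c''$ may change from line to line.

\section{Background on trees}

\subsection{Multitype BGW trees}

Trees are rooted, plane and, unless stated otherwise, finite. Each vertex has a type in $[K]$ and counts among its own ancestors. We write $T_v$ for the subtree of descendants of $v$, $k_\varnothing(T)$ for the number of children of the root, $\hgt(T)$ for the height, and $N_i(T)$ for the number of vertices of type $i$. We fix positive integers $\gamma_1,\dots,\gamma_K$ and call $|T|=\sum_i\gamma_iN_i(T)$ the \emph{size} of $T$.

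An offspring distribution $\zeta=(\zeta^{(i)})_{i\in[K]}$ is a family of probability measures on finite lists of types. Let $\zeta(T)$ be the product, over the vertices $v$ of $T$, of the probability that $\zeta^{(i)}$ gives to the list of types of the children of $v$, where $i$ is the type of $v$. Let $\cT$ be the $\zeta$-BGW tree whose root has type $1$; this choice of type loses no generality. Let $\bT$ be the set of trees $t$ with root of type $1$ and $\zeta(t)>0$. Limits in $n$ are taken along the sizes of elements of $\bT$.

\subsection{Limits of trees}

Local convergence means convergence in law of every ball centred at the root. For $u>0$, let $u\cdot T$ be the vertex set of $T$ with $u$ times the graph distance, and with the probability measure giving mass $\gamma_i/|T|$ to each vertex of type $i$. For these spaces we use the rooted Gromov--Hausdorff--Prokhorov (GHP) topology.

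Let $\crt$ be the Brownian tree, coded by twice the normalized Brownian excursion. By \cite{Ald93}, its root and $m$ independent random points span a planted plane binary tree with $m$ labelled leaves. Each shape of this tree, together with its $2m-1$ edge lengths $(z_e)$, has density
\begin{equation}\label{eq:aldous}
2^{1-m}\,\bar z\,e^{-\bar z^2/2},\qquad \bar z=\textstyle\sum_e z_e .
\end{equation}

\begin{definition}
Random trees $\cT_n$ of size $n$ are \emph{asymptotically Brownian with constant $\sigma$} if the laws of $\sigma n^{-1/2}\cdot\cT_n$ are tight, and there is $c'>0$ such that every subsequential limit has a density with values in $[1/c',c']$ with respect to the law of $\crt$.
\end{definition}

All limits then have exactly the same almost sure properties as $\crt$.

\subsection{Conditioning a $K$-type tree}

\paragraph{History and results}
For critical multitype trees, local limits were obtained by Stephenson \cite{Ste18} and by Abraham, Delmas and Guo \cite{ADG18}; see also \cite{BS26}. Scaling limits are due to Miermont \cite{Mie08} and to Haas and Stephenson \cite{HS21}. Thévenin \cite{The23} constructed critical tiltings for a class of entire distributions, and asked for weaker hypotheses, for scaling limits, and for limits under several constraints. For linear constraints, Poudevigne and Thévenin \cite{PT25} obtained tiltings and local limits for general entire distributions. Addario-Berry, Beltran, Stufler and Thévenin \cite{ABST25} obtained Brownian limits under exponential moments. These are the results closest to ours.

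Critical trees with infinitely many types are treated in \cite{dR17,HP26}, and trees coupled to Ising spins in \cite{DN12}. All these works use an exact branching property. Central limit theorems are known for some non-local parameters, under a quantitative locality assumption \cite{RSW20}. We are not aware of an earlier result on the shape of a tree conditioned on a general parameter of the following kind.

\paragraph{Almost additive conditionings}

\begin{definition}
A function $F$ from $K$-type trees to $\R^r$ is \emph{almost additive} if there is $c<\infty$ such that
\[
\|F(T)-F(T')-F(T'')\|\le c
\]
whenever the deletion of an edge splits $T$ into $T'$ and $T''$.
\end{definition}

\begin{examples}
The following parameters are almost additive:
\begin{itemize}[nosep]
\item the number of vertices with a given type or outdegree;
\item the independence, matching and domination numbers;
\item the logarithm of the number of matchings, of the number of independent sets, or of the partition function of any spin system with bounded nearest-neighbour interaction;
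\item the number of adjacency eigenvalues in an interval, and the energy (the sum of the absolute values of these eigenvalues);
\item the largest number of vertex-disjoint copies of members of an arbitrary, possibly infinite, family of trees.
\end{itemize}
\end{examples}

We use two conditions on $\zeta$. The first is in force throughout the paper.
\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item\label{A1} $\zeta$ is irreducible, each type has finite progeny with positive probability, and some type has at least two children with positive probability.
\item\label{A2} $\zeta$ is entire: for each type, the number of children has all exponential moments.
\end{enumerate}
Both hold, for instance, for the laws that produce uniform labelled trees and uniform binary trees. For almost additive $F$, let $\mathcal K_F$ be the convex hull of the limit points of $F(t)/|t|$ as $|t|\to\infty$ in $\bT$, and set
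\[
P(\beta)=\limsup_{n\to\infty}\frac1n\log\E\big[e^{\beta\cdot F(\cT)};\,|\cT|=n\big],\qquad I(x)=\sup_{\beta\in\R^r}\big(\beta\cdot x-P(\beta)\big).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A2}. Let $F$ be almost additive with values in $\R^r$, and let $x$ be in the interior of $\mathcal K_F$. The supremum defining $I(x)$ is attained at some $\beta$. There are $\sigma,A_0>0$ and a slowly varying function $\mathcal L$ such that, for each $A\ge A_0$:
\begin{itemize}
\item[(i)] $\P\big(|\cT|=n,\ \|F(\cT)-nx\|\le A\big)\asymp e^{-nI(x)}\,n^{-(3+r)/2}\mathcal L(n)$ as $n\to\infty$;
\item[(ii)] conditioned on this event, $\cT$ is asymptotically Brownian with constant $\sigma$.
\end{itemize}
If $r=1$ and $\beta>0$, both statements also hold for the event $\{|\cT|=n,\ F(\cT)\ge nx\}$.
\end{theorem}

The proof rests on a theory of tiltings by a real almost additive function $H$. Let $\rho$ be the radius of convergence of $Z(z)=\sum_{t\in\bT}\zeta(t)e^{H(t)}z^{|t|}$. We will see that $0<\rho<\infty$. Define the \emph{weight}
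\[
w(T)=\zeta(T)\,e^{H(T)}\rho^{|T|}.
\]
We say that $H$ is \emph{critical} if $\sum_{t\in\bT}|t|w(t)=\infty$. It is \emph{regular} if moreover $\sum_Tk_\varnothing(T)^2w(T)<\infty$, the sum being over all root types. The \emph{successors} of the root are the other vertices of type $1$ whose only strict ancestor of type $1$ is the root.

\begin{theorem}\label{thm:tilt}
Let $H$ be real and almost additive. Under \ref{A2}, $H$ is regular. Whenever $H$ is regular, the following hold.
\begin{itemize}
\item[(i)] There is a unique probability measure $\nu\asymp w$ on $\bT$ such that, for every $t$, the mean number under $\nu$ of successors $v$ with $T_v=t$ equals $\nu(t)$.
\item[(ii)] $\nu(|T|=n)\sim c_*n^{-3/2}$ for some $c_*>0$.
\item[(iii)] Let $\cT_n$ have law $\nu(\,\cdot\mid|T|=n)$. There are $\sigma>0$ and a random infinite tree $\cT_*$ with a single spine, independent of $\crt$, such that
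\[
\big(\cT_n,\ \sigma n^{-1/2}\cdot\cT_n\big)\overset{(d)}{\longrightarrow}(\cT_*,\crt)
\]
for the product of the local and GHP topologies.
\end{itemize}
\end{theorem}

We call $\nu$ the \emph{canonical tilting}. The condition in (i) is Aldous' equation for fringe distributions \cite{Ald91}. Since $\nu\asymp w$, we immediately get the following.

\begin{cor}\label{cor:bias}
If $H$ is regular, then $\E[e^{H(\cT)};|\cT|=n]\asymp\rho^{-n}n^{-3/2}$, and the tree of size $n$ with law proportional to $\zeta(t)e^{H(t)}$ is asymptotically Brownian.
\end{cor}

For $H=0$, the measure $\nu$ is proportional to $w$ and is the usual critical tilting. In that case Theorem \ref{thm:tilt} contains the local limit of \cite{The23}. For positive $\gamma_i$, it also gives the Brownian limit of \cite{ABST25} under one linear constraint, assuming only finite variance.

\begin{remark}
Corollary \ref{cor:bias} is optimal in two ways. First, bounded functions are almost additive, so $H(T)=\one\{\hgt(T)>\sqrt{|T|}\}$ shows that a density must be allowed. Adding a large multiple of this function to $F$ shows the same for Theorem \ref{thm:main}. Second, $c$ cannot be replaced by any function $c(|T|)$ increasing to infinity. Indeed, take $H(T)=\frac12c(|T|)\one\{\hgt(T)\le\eps_{|T|}\sqrt{|T|}\}$, where $\eps_n\to0$ slowly enough. The biased tree then has height $o(\sqrt n)$.
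\end{remark}

\paragraph{Overview of the paper}
Section \ref{sec:tilt} proves criticality and constructs $\nu$. Section \ref{sec:branch} shows that the bounded error in the branching property disappears under $\nu$ at large distances. The key point is that typical trees contain places where this error is almost extremal. At such places, inequalities valid for all trees become almost equalities. Section \ref{sec:long} derives limit theorems along a branch, and Section \ref{sec:conv} proves both theorems. Section \ref{sec:open} lists open questions.

Several ingredients are borrowed. For sequences, our hypothesis on $H$ corresponds to Bowen's condition \cite{Bow74}, and estimate \eqref{eq:mixa} below follows from a theorem of Bradley \cite{Bra83}. We reprove it because we need the pointwise inequalities behind our proof. Cutting at vertices of one type goes back to \cite{Mie08}. The differential equation in Proposition \ref{prop:laplace} is in the spirit of \cite{GL13}. Lemma \ref{lem:switch} is a pattern exchange as in \cite{Kes63}, and the use of random marks follows \cite{Ald93}.

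\section{Exponential tiltings}\label{sec:tilt}

\subsection{Words}

An \emph{$(i,j)$-context} is a tree $C$ with root of type $i$ and a distinguished leaf of type $j$, called the \emph{hole}. We write $\ell(C)$ for the depth of the hole. Contexts with several holes are defined similarly. Holes are ignored in $|C|$ and $\zeta(C)$, and we only consider trees and contexts with $\zeta>0$. Almost additive functions are evaluated on the underlying tree, which defines $w(C)$. We write $CT$ for the result of grafting $T$ in the hole of $C$. After increasing $c$, we have
\begin{equation}\label{eq:graft}
|H(T)|\le c|T|\ \text{ for trees},\qquad |H(CT)-H(C)-H(T)|\le c\ \text{ for every grafting},
\end{equation}
and likewise for $F$. So each grafting multiplies weights, up to a factor $e^{\pm c}$.

A context is \emph{direct} if no vertex of type $1$ lies strictly between the root and a hole. A \emph{word} is a $(1,1)$-context, and a \emph{letter} is a direct word with more than one vertex. Let $\cA$ be the set of letters. Every word factors uniquely into letters, and $\cA^h$ denotes the set of words with $h$ letters. A \emph{fork} $b=b[\cdot,\cdot]$ is a direct context with two holes, whose root and holes have type $1$. By \ref{A1}, forks exist, as do direct $(1,i)$- and $(i,1)$-contexts. We fix a fork $b_0$ and a tree $t_0\in\bT$.

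The \emph{block} of $t\in\bT$ is the set of vertices with no strict ancestor of type $1$ other than the root. Let $Y(t)$ be its cardinality, and let $g(t)$ be its size once the successors are removed. Then $|T|=\sum g(t)$, the sum being over all decompositions $T=Dt$ with $D$ a word.

Let $d$ be the greatest common divisor of the sizes of words. The letters $b_0[\cdot,t]$ show that all sizes in $\bT$ are congruent modulo $d$. We measure sizes in units of $d$ from now on, which only affects constants. There are then words with $|C'|=|C|+1$, and hence two letters $b_0[\cdot,Ct_0]$ and $b_0[\cdot,C't_0]$ whose sizes differ by $1$.

\subsection{Existence of a critical tilting}

\begin{lemma}\label{lem:basic}
We have $0<\rho<\infty$, and the following hold.
\begin{itemize}[nosep]
\item[(i)] $\sum_Tw(T)<\infty$, and $\sum_{D\in\cA^h}w(D)\asymp\lambda^h$ for some $\lambda\in(0,1]$.
\item[(ii)] For some $\delta_0>0$, the sum of $w(C)e^{\delta_0\ell(C)}$ over direct contexts with one hole is finite.
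\item[(iii)] $H$ is critical if and only if $\lambda=1$.
\item[(iv)] If $\sum_Tk_\varnothing(T)^mw(T)<\infty$, then $\sum_{t\in\bT}Y(t)^mw(t)<\infty$.
\item[(v)] Under \ref{A2}, $\lambda=1$ and the hypothesis of (iv) holds for every $m$. The bounds above then depend on $H$ only through $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:graft}, $\rho\ge e^{-c}$. The trees $b_0[t,t']$ give $Z(z)\gtrsim z^{|b_0|}Z(z)^2$ for $z<\rho$, so $\rho$ and $Z(\rho)$ are finite. Other root types are handled by grafting into a fixed context. Let $W_h(z)$ be the total weight of $\cA^h$, with $z$ in place of $\rho$. Then $e^{-c}W_hW_k\le W_{h+k}\le e^cW_hW_k$. A tree $t$ can be written $Dt_0$ in $O(|t|)$ ways, so $\sum_hW_h(z)<\infty$ for $z<\rho$. This forces $W_h(z)\le e^c$, hence $W_h(\rho)\le e^c$. Fekete's lemma gives (i).

(ii) Adding fixed direct contexts above and below turns each nontrivial direct $(i,j)$-context into a letter, injectively. So direct contexts have finite total weight. The weight of those with $\ell(C)=k$ is summable in $k$ and submultiplicative up to a factor $e^c$. It therefore decays exponentially.

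(iii) Cutting at a vertex of the block and using (i) and (ii) gives $\sum_tg(t)w(t)<\infty$. Hence $\sum_t|t|w(t)\asymp\sum_h\lambda^h$.

(iv) Mark $m$ vertices of a tree. Call \emph{special} the marks and their pairwise last common ancestors; there are at most $2m-1$ of them. Cut the tree at each special vertex, and at each of its children that is an ancestor of a mark. For each special vertex we obtain a context with one hole and a \emph{star}, that is, a tree in which at most $m$ children of the root are holes. Filling the holes with fixed trees shows that such stars have finite total weight. If the marks lie in the block, the contexts are direct, and (iv) follows from (ii).

(v) Cut a star at all children of its root. By (i) and \eqref{eq:graft}, the stars with root type $i$ and list of children $\mathbf j$, of length $k$, have total weight at most $\zeta^{(i)}(\mathbf j)(c')^{k+1}$, all choices of holes included. Under \ref{A2}, this gives all moments of $k_\varnothing$, and shows that the set of all stars has finite weight.

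Suppose that $\lambda<1$. A context with one hole is either direct or a word between two direct contexts, so these contexts have finite total weight too. In the decomposition of (iv) there are at most $4m$ cuts. The tree and its set of marks are determined by the list of pieces in depth-first order, together with the set of stars whose root is marked. With $\#t$ the number of vertices, we get $\sum_t\binom{\#t}{m}w(t)\le(c')^m$ for all $m\ge1$. Thus $\sum_t(1+\eps)^{\#t}w(t)<\infty$ for small $\eps$, which contradicts the definition of $\rho$. Finally, every bound used here involves only $\zeta$, $\gamma$ and $c$.
\end{proof}

This proves the first assertion of Theorem \ref{thm:tilt}. From now on, $H$ is regular.

\subsection{The canonical tilting}

For a tree $t\in\bT$ and a word $C$, consider
\[
\frac1N\sum_{i<N}\sum_{D\in\cA^i}w(Dt)\qquad\text{and}\qquad\frac1{N^2}\sum_{i,j<N}\ \sum_{D\in\cA^i,\,D'\in\cA^j}w(DCD').
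\]
Since $\lambda=1$, these are $\asymp w(t)$ and $\asymp w(C)$. Take limits along a diagonal subsequence and normalize. We obtain a probability measure $\nu\asymp w$ on $\bT$, and a function $\hn\asymp w$ on words which equals $1$ on the empty word. By dominated convergence,
\begin{equation}\label{eq:inv}
\sum_{a\in\cA}\nu(at)=\nu(t),\qquad\sum_{a\in\cA}\hn(aC)=\sum_{a\in\cA}\hn(Ca)=\hn(C).
\end{equation}
The first identity is the condition in Theorem \ref{thm:tilt}(i). Uniqueness is proved after Lemma \ref{lem:extreme}. Fix $L$ such that
\begin{equation}\label{eq:L}
\frac{\hn(CC')}{\hn(C)\hn(C')}\in[1/L,L],\qquad\frac{\nu(Ct)}{\hn(C)\nu(t)}\in[1/L,L].
\end{equation}

Let $(X_j)_{j\in\Z}$ be the stationary sequence of letters with $\P(X_1\cdots X_h=C)=\hn(C)$ for $C\in\cA^h$. The Kesten-like tree $\cT_*$ is the infinite product $X_1X_2\cdots$. We set
\[
S_h=|X_1\cdots X_h|,\qquad\alpha=\sum_tg(t)\nu(t),\qquad\tau=\E[\ell(X_1)].
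\]
Both constants are finite by Lemma \ref{lem:basic}. If $\mathcal E$ belongs to either tail $\sigma$-field of $X$, then \eqref{eq:L} gives $\P(\mathcal E\cap\mathcal E')\ge\P(\mathcal E)\P(\mathcal E')/L$ for all events $\mathcal E'$ depending on finitely many letters, and hence for $\mathcal E'=\mathcal E^c$. So both tails are trivial and $X$ is mixing.

\begin{lemma}\label{lem:height}
We have $\nu(\hgt\ge k)\lesssim1/k$ and $\nu(|T|\ge N)\lesssim N^{-1/2}$. Moreover, for some $\delta>0$,
\begin{equation}\label{eq:thin}
\nu(\hgt\ge2k,\ |T|\le N)\lesssim k^{-1}\P(S_{\lfloor\delta k\rfloor}\le N)+e^{-\delta k}.
\end{equation}
Under \ref{A2}, the constants depend on $H$ only through $c$.
\end{lemma}

\begin{proof}
Put $u(k)=\nu(\hgt\ge k)$ and $h=\lfloor\delta k\rfloor$. Consider the trees in which some vertex of depth $k$ has at most $h$ ancestors of type $1$. Cutting at these ancestors and using Lemma \ref{lem:basic}(ii), we bound their weight by $(c')^{h+1}e^{-\delta_0k}$. This is $\lesssim e^{-\delta k}$ if $\delta$ is small.

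In any other tree of height at least $2k$, follow the ancestral line of the leftmost vertex of depth $2k$. This gives $T=Dt$ with $D\in\cA^h$ and $\hgt(t)\ge k$, where no letter of $D$ has the form $b_0[t',\cdot]$ with $\hgt(t')\ge2k$. By \eqref{eq:L}, given its past, a letter of $X$ has this form with probability $\gtrsim u(2k)$. Therefore
\[
u(2k)\lesssim u(k)e^{-c'hu(2k)}+e^{-\delta k}.
\]
For $y_j=2^ju(2^j)$ this reads $y_{j+1}\le c''(y_je^{-c'y_{j+1}}+1)$. So either $y_{j+1}$ is below a fixed constant, or $y_{j+1}\le y_j/2+c''$. Hence $(y_j)$ is bounded. The same decomposition now gives \eqref{eq:thin}. By \eqref{eq:inv}, the vertices of depth less than $k$ have mean total size at most $\alpha k$. Thus $\nu(|T|\ge N)\le u(k)+\alpha k/N$, and we take $k=\lceil\sqrt N\rceil$.
\end{proof}

\section{An asymptotic branching property}\label{sec:branch}

\subsection{Extremal cuts}

Let $M^+$ and $M^-$ be the supremum and infimum of $\Delta(C,C')=\hn(CC')/(\hn(C)\hn(C'))$ over all pairs of words. For $t\in\bT$, let $M_t^+$ and $M_t^-$ be those of $\nu(Ct)/\hn(C)$. An \emph{occurrence} of $t$ in $T$ is a word $C$ with $Ct=T$, and $O_t(T)$ is the number of occurrences. By \eqref{eq:inv}, there is a law $\P_t$ on sequences of letters $(\xi_j)_{j\ge1}$ such that
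\[
\P_t(\xi_k\cdots\xi_1=C)=\nu(Ct)/\nu(t)\qquad(C\in\cA^k).
\]
We put $T^k=\xi_k\cdots\xi_1t$.

\begin{lemma}\label{lem:extreme}
As $k\to\infty$:
\begin{itemize}[nosep]
\item[(i)] the maximum and minimum of $\Delta(C,C')$ over the factorizations $CC'=X_{-k+1}\cdots X_k$ converge almost surely to $M^+$ and $M^-$;
\item[(ii)] the maximum and minimum of $\nu(T^k)/\hn(C)$ over the occurrences $C$ of $t$ in $T^k$ converge $\P_t$-almost surely to $M_t^+$ and $M_t^-$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the maxima; the minima are handled in the same way.

(i) By \eqref{eq:L}, the law of $X$ has a density $f\in[1/L,L]$ with respect to the product of the laws of $(X_j)_{j\le0}$ and $(X_j)_{j>0}$. The values of $\Delta$ are the conditional expectations of $f$ on cylinders, so $M^+=\operatorname{ess\,sup}f$. For fixed $j$, cut the word after $X_j$. By martingale convergence, the value of $\Delta$ tends to $f$ evaluated at the $j$-th shift of $X$. By ergodicity, the supremum over $j$ of these limits is $M^+$.

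(ii) The law $\P_t$ is equivalent to that of $(X_0,X_{-1},\dots)$, so its tail is trivial. As in (i), the limit $f(\xi)=\lim_k\nu(T^k)/\hn(\xi_k\cdots\xi_1)$ exists almost surely and has essential supremum $M_t^+$.

For $n\ge|t|$, let $k(n)$ be the last $k$ with $|T^k|\le n$. Let $\cG_n$ be generated by the tree $T^{k(n)}$ and the sequence $(\xi_{k(n)+j})_{j\ge1}$. These $\sigma$-fields decrease. By the formula for $\P_t$, given $\cG_n$, the word $\xi_{k(n)}\cdots\xi_1$ is uniform among the occurrences of $t$ in $T^{k(n)}$. Thus, for $D\in\cA^j$,
\[
\P_t\big(\xi_j\cdots\xi_1=D,\ k(n)\ge j\mid\cG_n\big)=O_{Dt}(T^{k(n)})/O_t(T^{k(n)}).
\]
Since $k(n)$ increases to infinity through all integers, reverse martingale convergence shows that $O_{Dt}(T^k)/O_t(T^k)$ tends almost surely to $\P_t(\xi_j\cdots\xi_1=D\mid\cG_\infty)$. The letter $b_0[\cdot,t]$ appears infinitely often, so $O_t(T^k)\to\infty$. Changing finitely many letters alters both counts by a bounded amount. The limit is therefore tail measurable, and
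\begin{equation}\label{eq:freq}
O_{Dt}(T^k)/O_t(T^k)\longrightarrow\nu(Dt)/\nu(t)\qquad\P_t\text{-almost surely}.
\end{equation}
So $\cG_\infty$ is independent of all cylinders, hence trivial.

The event $\{f(\xi)\text{ exists and exceeds }M_t^+-\eps\}$ thus has positive conditional probability given $\cG_n$, for all large $n$, almost surely. This means that replacing $\xi_{k(n)}\cdots\xi_1$ by some occurrence of $t$ in $T^{k(n)}$ produces a sequence in that event. Following this occurrence in the trees $T^k$ proves (ii).
\end{proof}

Two measures satisfying Theorem \ref{thm:tilt}(i) define equivalent laws $\P_t$. By \eqref{eq:freq}, they have the same ratios $\nu(Dt)/\nu(t)$. Any two trees $t,t'$ occur in $b_0[t,t']$, so the measures coincide. This completes the proof of Theorem \ref{thm:tilt}(i).

For $W\in\cA^{2k}$, let $W=W'W''$ be a factorization maximizing $\Delta$. For $E\in\cA^k$, let $E'$ be an occurrence of $t$ in $Et$ maximizing $\nu(Et)/\hn(E')$; note that $|E'|=|E|$. For all words $C,C'$, we have
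\begin{equation}\label{eq:sand}
\hn(CWC')\le M^+\hn(CW')\hn(W''C'),\qquad\nu(CEt)\le M_t^+\hn(CE').
\end{equation}
Lemma \ref{lem:extreme} and bounded convergence give, as $k\to\infty$,
\begin{equation}\label{eq:mass}
\sum_{W\in\cA^{2k}}M^+\hn(W')\hn(W'')\to1,\qquad\sum_{E\in\cA^k}M_t^+\hn(E')\to\nu(t).
\end{equation}
With minimizers and the constants $M^-,M_t^-$, the inequalities \eqref{eq:sand} are reversed and \eqref{eq:mass} still holds. Each upper bound deduced below from these two displays thus comes with a matching lower bound.

\subsection{Decoupling at large distance}

\begin{proposition}\label{prop:mix}
There are a sequence $\eps_h\to0$ and numbers $\kappa(b)\asymp w(b)$ such that, uniformly in words $C,C'$, trees $t\in\bT$ and forks $b$,
\begin{align}
\sum_{D\in\cA^h}\hn(CDC')&=(1+O(\eps_h))\,\hn(C)\hn(C'),\label{eq:mixa}\\
\sum_{D\in\cA^h}\nu(CDt)&=(1+O(\eps_h))\,\hn(C)\nu(t),\label{eq:mixb}\\
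\sum_{D\in\cA^h}\hn(b[\cdot,Dt])&=(1+O(\eps_h))\,\kappa(b)\nu(t).\label{eq:mixc}
\end{align}
The last estimate also holds for $b[Dt,\cdot]$.
\end{proposition}

\begin{proof}
For a fixed word $U$ and $j\ge0$, let $I_j$ be the indicator that $X_{j+1}X_{j+2}\cdots$ begins with $U$. Then
\[
\frac1{\hn(C)}\sum_{D\in\cA^j}\hn(CDU)-\hn(U)=\E\big[f_C\,(I_j-\E I_j)\big]
\]
for a density $f_C\le L$. The covariances of the $I_j$ tend to $0$. Apply Cauchy--Schwarz to the average of the variables $\pm(I_j-\E I_j)$, with suitable signs. It shows that the absolute value of the difference above tends to $0$ in Cesàro mean, uniformly in $C$. The mirror statement holds as well.

Write $D\in\cA^h$ as $D_1WD_2$, with $D_1\in\cA^j$ and $W\in\cA^{2k}$. Apply \eqref{eq:sand}, sum over $D_1$ and $D_2$, and average over $0\le j\le h-2k$. By dominated convergence in $W$, the left side of \eqref{eq:mixa} is at most
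\[
\hn(C)\hn(C')\Big(\sum_WM^+\hn(W')\hn(W'')+o(1)\Big),
\]
uniformly as $h\to\infty$. Letting $k\to\infty$ proves \eqref{eq:mixa}.

Next fix $t$, and write $D=D_1E$ with $E\in\cA^k$. The second parts of \eqref{eq:sand} and \eqref{eq:mass}, together with \eqref{eq:mixa}, prove \eqref{eq:mixb} for this $t$, uniformly in $C$. Let $\eta_k\to0$ be the resulting error for $t=t_0$ and $h=k$.

To obtain uniformity in $t$, let $N(a)$ be the number of $E\in\cA^k$ with $a=b_0[\cdot,Et_0]$. Its mean $\mu_k=\E N(X_1)$ is $\asymp1$. By the ergodic theorem in $L^1$ and \eqref{eq:L}, we may replace $\mu_k$ by the average of $N$ over the letters of $D$. Uniformly as $h\to\infty$, this gives
\[
\mu_k\sum_D\nu(CDt)=\frac1h\sum_{j=1}^h\ \sum_{D_1,D_2,E}\nu\big(CD_1b_0[D_2t,Et_0]\big)+o\big(\hn(C)\nu(t)\big),
\]
where $D_1\in\cA^{j-1}$, $D_2\in\cA^{h-j}$ and $E\in\cA^k$. Sum over $E$ using the case of $t_0$, and then over $D_1$ using \eqref{eq:mixa}. The $j$-th term becomes
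\[
\big(1+O(\eta_k+\eps_{j-1})\big)\,\hn(C)\,\nu(t_0)\sum_{D_2}\hn(b_0[D_2t,\cdot]),
\]
and the last sum is $\asymp\nu(t)$. So, up to an error $O(\eta_k)+o(1)$, the ratio $\sum_D\nu(CDt)/(\hn(C)\nu(t))$ does not depend on $C$. For the empty word it equals $1$, by \eqref{eq:inv}. This proves \eqref{eq:mixb}.

Finally, evaluate $\sum\nu(b[Dt,D't'])$, over $D\in\cA^h$ and $D'\in\cA^{h'}$, by applying \eqref{eq:mixb} either to $D$ or to $D'$. We get
\[
\frac1{\nu(t')}\sum_{D'}\hn(b[\cdot,D't'])=\frac{1+O(\eps_h+\eps_{h'})}{\nu(t)}\sum_D\hn(b[Dt,\cdot]).
\]
Both sides are $\asymp w(b)$. They therefore have a common limit $\kappa(b)$, independent of $t$ and $t'$, and \eqref{eq:mixc} follows.
\end{proof}

By regularity and Lemma \ref{lem:basic}(iv), $\kappa=\sum_b\kappa(b)$ is finite. We set $\omega=2\sqrt{\kappa\alpha}$.

\section{Limit theorems for long words}\label{sec:long}

\subsection{The setting}

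We treat two cases together. For Theorem \ref{thm:tilt}, take $r=0$. The quantities $G,\theta,p,V$ below then vanish, and $\det B_n=1$.

For Theorem \ref{thm:main}, put $G(T)=F(T)-x|T|$. Since $x$ is interior to $\mathcal K_F$, the letters $b_0[\cdot,t]$ make $u\cdot G$ arbitrarily large for every unit vector $u$. By compactness, there is a finite set $\cA_0$ of letters with
\begin{equation}\label{eq:A0}
\max_{a\in\cA_0}u\cdot G(a)\ge(c+1)\|u\|\qquad(u\in\R^r).
\end{equation}
The trees $a^kt_0$ give $P(\beta)-\beta\cdot x\ge(\log\zeta(a)+\beta\cdot G(a)-c\|\beta\|)/|a|$. So this finite convex function tends to infinity and has a minimizer $\beta$. We take $H=\beta\cdot F$ and set
\[
p(\theta)=P(\beta+\theta)-P(\beta)-\theta\cdot x\ge0,\qquad V(\theta)=p(\theta)+p(-\theta).
\]
In both cases we write $G_h=G(X_1\cdots X_h)$.

\subsection{Laplace transforms}

For $s\ge p(\theta)$, let $\chi(T)=\exp(\theta\cdot G(T)-s|T|)$. When $s=p(\theta)$, the product $w\chi$ is the weight attached to the critical function $H+\theta\cdot F$.

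\begin{proposition}\label{prop:laplace}
Let $(s,\theta)\to0$ with $s\ge p(\theta)$. There is $\Lambda=\Lambda(s,\theta)$ such that, uniformly in $h\ge0$,
\[
\E\chi(X_1\cdots X_h)=(1+o(1))e^{-h\Lambda},\qquad\Lambda=(\omega+o(1))\sqrt{s-p(\theta)}.
\]
If also $h\to\infty$, the estimates of Proposition \ref{prop:mix} hold uniformly with the factor $\chi(D)$ inserted on the left and $(1+o(1))e^{-h\Lambda}$ in place of $1+O(\eps_h)$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:UI}
\sum_{t\in\bT}w(t)Y(t)^2|\chi(t)-1|\to0.
\end{equation}
For $r=0$ this is dominated convergence. For $r\ge1$, Lemmas \ref{lem:basic} and \ref{lem:height} give the uniform bounds $\sum_tw\chi Y^4\lesssim1$ and $\sum_{|t|\ge N}w\chi\lesssim N^{-1/2}$. Cauchy--Schwarz then controls the tails of the sum. Filling holes with $t_0$, we deduce that $\chi\to1$ in $\ell^1(w)$ on letters and on forks.

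Each grafting multiplies $\chi$ up to a factor $1+o(1)$. In each sum of Proposition \ref{prop:mix}, the conditional law of $k$ consecutive letters of $D$ has bounded density with respect to $\hn$. For fixed $k$, removing their contribution to $\chi$ therefore changes the sum by a factor $1+o(1)$. Do this at both ends of $D$, apply Proposition \ref{prop:mix} to these two groups of letters, and let $k\to\infty$. This proves the last assertion, with $m_h=\E\chi(X_1\cdots X_h)$ in place of $e^{-h\Lambda}$.

The same argument, with \eqref{eq:inv} for bounded $h$, gives
\begin{equation}\label{eq:oneside}
\sum_{D\in\cA^h}\hn(CD)\chi(D)=(1+o(1))\hn(C)m_h
\end{equation}
uniformly in $C$ and $h\ge0$, and likewise for $DC$. Hence $m_{h+h'}=(1+o(1))m_hm_{h'}$ uniformly. By Fekete's lemma, $m_h=(1+o(1))e^{-h\Lambda}$ with $\Lambda=-\lim h^{-1}\log m_h$. Taking $h=1$ shows that $\Lambda\to0$.

As a function of $s$, $\Lambda$ is a uniform limit of continuous concave functions. It vanishes at $p(\theta)$ by criticality, and is positive beyond because letters have size at least $1$. Differentiate $m_h$, which amounts to weighting one letter by its size, and apply \eqref{eq:oneside} on both sides of that letter. For almost every $s>p(\theta)$, we obtain
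\[
\partial_s\Lambda=(1+o(1))\sum_{a\in\cA}\hn(a)\chi(a)|a|.
\]
Now $|a|=g(a)+\sum g(t)$, the sum being over the decompositions $a=b[\cdot,Dt]$ and $a=b[Dt,\cdot]$. By \eqref{eq:UI}, the terms $g(a)$ contribute $O(1)$. By the weighted form of \eqref{eq:mixc} and by \eqref{eq:UI}, the others contribute
\[
(2+o(1))\sum_b\kappa(b)\chi(b)\sum_tg(t)\nu(t)\chi(t)\sum_{h\ge0}e^{-h\Lambda}=\frac{2\kappa\alpha+o(1)}\Lambda.
\]
Thus $\partial_s(\Lambda^2)=\omega^2+o(1)$, and we integrate from $p(\theta)$.
\end{proof}

Taking $\theta=0$ shows that $S_h/h^2$ converges in law, and that
\begin{equation}\label{eq:small}
\P(S_h\le n)\lesssim e^{-c'h/\sqrt n}.
\end{equation}
For $y>0$, let $q_y$ be the density with Laplace transform $e^{-y\sqrt s}$, namely
\[
q_y(z)=\frac y{2\sqrt\pi}z^{-3/2}e^{-y^2/(4z)}\one_{z>0}.
\]
It is bounded and uniformly continuous, and $q_y*q_{y'}=q_{y+y'}$.

\subsection{Gaussian fluctuations}

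For words $C,C'$, define
\[
\varphi_h^{C,C'}(\vartheta,u)=\sum_{D\in\cA^h}\frac{\hn(CDC')}{\hn(C)\hn(C')}\Phi(D),\qquad\Phi(D)=e^{i\vartheta|D|+iu\cdot G(D)}.
\]
We write $\varphi_h$ when both words are empty.

\begin{lemma}\label{lem:switch}
Fix $C,C'$ and two words $U,U'$ with the same number of letters. As $h\to\infty$, uniformly in $\vartheta$ and in $\|u\|\le1$,
\[
|\Phi(U)-\Phi(U')|\,|\varphi_h^{C,C'}(\vartheta,u)|\le4c\|u\|+o(1).
\]
\end{lemma}

\begin{proof}
Let $D$ be $X_1\cdots X_h$, conditioned on the adjacent letters spelling $C$ and $C'$. Let $I_j,I_j'$ indicate that $U,U'$ appear at position $j$. Let $p_j,p_j'$ be their conditional expectations given the letters outside that position. Conditioning on these letters and using \eqref{eq:graft} gives
\[
\big|\Phi(U)\,\E[\Phi(D)I_j'p_j]-\Phi(U')\,\E[\Phi(D)I_jp_j']\big|\le4c\|u\|\,\E[p_jp_j'].
\]
When $j$ and $h-j$ are large, martingale convergence shows that $p_j,p_j'$ are close in $L^1$ to the corresponding conditional probabilities $\bar p_j,\bar p_j'$ for the whole sequence $X$. These are positive by \eqref{eq:L}. By the ergodic theorem, the averages over $j$ of $I_j'p_j$, $I_jp_j'$ and $p_jp_j'$ all converge in $L^1$ to the same constant $\E[\bar p_0\bar p_0']>0$. Average the inequality and use \eqref{eq:mixa}.
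\end{proof}

\begin{lemma}\label{lem:quad}
Let $r\ge1$. There are matrices $B_n\to0$, with positive determinant, such that $np(B_nu)\to\|u\|^2/2$ locally uniformly on $\R^r$.
\end{lemma}

\begin{proof}
\emph{Step 1: $V(\theta)\ge\|\theta\|^7$ for small $\theta$.} Let $h(u)$ be the least $h$ with $|\varphi_h(0,u)|\le1/2$. For small $u\ne0$, take letters $a,a'$ given by \eqref{eq:A0} for $-u$ and $u$. Pass from $a^k$ to $(a')^k$ one letter at a time. The steps of $u\cdot G$ are $O(\|u\|)$, and their sum is at least $2k\|u\|$. We thus find $U,U'$ with $u\cdot(G(U')-G(U))\in[1,2]$. Lemma \ref{lem:switch} gives $|\varphi_h(0,u)|<1/2$ for large $h$. By compactness, $h(u)$ is bounded on each small annulus.

As $u\to0$, we have $\varphi_{8h}(0,u)=\varphi_h(0,u)^8+o(1)$ uniformly in $h$. Indeed, discard $k$ letters from each of eight subwords, use \eqref{eq:mixa}, and let $k\to\infty$. Every characteristic function satisfies $1-|\varphi(2u)|^2\le4(1-|\varphi(u)|^2)$. Since $(13/16)^4<1/2$, we get $h(u)\le8h(2u)$ for small $u$. Hence $h(u)\lesssim\|u\|^{-3}$.

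Suppose that $V(\theta)<\|\theta\|^7$ along a sequence $\theta\to0$. Fix a large $R$ and take $h=h(\theta/R)$. Then $h^2V(\theta)\to0$, so $p(\pm\theta)S_h\to0$ in probability. By Proposition \ref{prop:laplace}, $\E\exp(\pm\theta\cdot G_h-p(\pm\theta)S_h)\to1$. So $\P(|\theta\cdot G_h|>\sqrt R)\le2e^{-\sqrt R}+o(1)$. This contradicts $|\varphi_h(0,\theta/R)|\le1/2$.

\emph{Step 2: limits of $p$.} Suppose that $n_j\to\infty$, that linear maps $B^{(j)}$ into $\R^r$ tend to $0$, and that $n_jp(B^{(j)}u)\to\psi(u)$ on an open ball centred at $0$. We claim that $\psi$ is the cumulant generating function of an infinitely divisible law.

Take $h=\lfloor\sqrt{n_j}\rfloor$. By Proposition \ref{prop:laplace}, the pair $(S_h/n_j,(B^{(j)})^\top G_h)$ converges in law to a pair $(\sS,\mathsf Z)$. Here $\sS$ has density $q_\omega$ and, for large $s$,
\[
\E e^{-s\sS+u\cdot\mathsf Z}=e^{-\omega\sqrt{s-\psi(u)}}=\E e^{-s\sS+\psi(u)\sS}.
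\]
Uniqueness of Laplace transforms gives $\E[e^{u\cdot\mathsf Z}\mid\sS]=e^{\psi(u)\sS}$. So $e^{y\psi}$ is the moment generating function of a probability measure for almost every $y>0$. This proves the claim.

\emph{Step 3: doubling.} Call $\theta$ \emph{good} if $V(\theta/2)\ge2^{-8}V(\theta)$. We claim that if $\theta$ is small and good, then $\theta/2$ is good. Otherwise take counterexamples $\theta_j\to0$. By convexity, we may assume that $p(u\theta_j)/V(\theta_j)\to\psi(u)$ for $u\in(-1,1)$. By Step 2 and the Lévy--Khintchine formula,
\[
\Psi(u):=\psi(u)+\psi(-u)=\sum_{k\ge1}c_ku^{2k},
\]
where $c_k\ge0$, and $c_1>0$ unless $\Psi=0$. We have $\Psi(1-)\le1$, $\Psi(\frac12)\ge2^{-8}$ and $\Psi(\frac14)\le2^{-8}\Psi(\frac12)$. These force equality in the Cauchy--Schwarz inequality $\Psi(\frac12)^2\le\Psi(\frac14)\Psi(1-)$. So $\Psi$ is a monomial, hence a multiple of $u^2$. This contradicts $\Psi(\frac14)\le2^{-8}\Psi(\frac12)$.

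For $\theta$ in a fixed small annulus, Step 1 shows that $2^{-j}\theta$ is good for some bounded $j$. Therefore all sufficiently small $\theta$ are good.

\emph{Step 4.} The symmetric convex bodies $\{nV\le1\}$ shrink to $0$. By John's theorem, there is $B_n$ such that this body lies between the images under $B_n$ of the balls of radii $1$ and $\sqrt r$. By Step 3, the convex functions $np(B_n\cdot)$ are eventually locally bounded, and their subsequential limits grow polynomially. By Step 2, each limit is the cumulant generating function of an infinitely divisible law. Polynomial growth excludes a Lévy measure, and $p\ge0$ excludes a drift. So each limit is $u^\top\Sigma u/2$, where $\Sigma$ has its eigenvalues in $[1/r,1]$. Choose $\Sigma_n$ in this compact set giving the best approximation of $np(B_n\cdot)$ on the unit ball, and replace $B_n$ by $B_n\Sigma_n^{-1/2}$.
\end{proof}

Comparing the sublevel sets of $V$ shows that
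\begin{equation}\label{eq:RV}
\text{if }n'/n\to y>0,\text{ then the singular values of }B_n^{-1}B_{n'}\text{ tend to }y^{-1/2}.
\end{equation}
In particular $\det B_n=n^{-r/2}\mathcal L(n)$ with $\mathcal L$ slowly varying. Proposition \ref{prop:laplace}, applied at $(s/n,B_nu)$ for $s>\|u\|^2/2$, now yields the following.

\begin{cor}\label{cor:clt}
Let $h/\sqrt n\to y>0$, and let $D\in\cA^h$ have law proportional to $\nu(CDt)$ or to $\hn(CDC')$. Uniformly in $C,C',t$,
\[
\big(|D|/n,\ B_n^\top G(D)\big)\overset{(d)}{\longrightarrow}\big(\sS,\sqrt\sS\,\cN\big),
\]
where $\sS$ has density $q_{\omega y}$ and $\cN$ is an independent standard Gaussian vector.
\end{cor}

The limit has the integrable characteristic function $\exp(-\omega y\sqrt{\|u\|^2/2-i\vartheta})$.

\subsection{Local estimates}

\begin{lemma}\label{lem:high}
Fix $C,C'$ and $\delta>0$. There are $R,u_0>0$ such that, for large $h$, we have $|\varphi_h^{C,C'}(\vartheta,u)|\le\delta$ whenever $|\vartheta|\le\pi$, $\|u\|\le u_0$ and $h^2(|\vartheta|+V(u))\ge R$.
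\end{lemma}

\begin{proof}
It suffices to show that $\varphi_h^{C,C'}\to0$ along sequences for which $u\to0$, $\vartheta$ converges, and $h^2(|\vartheta|+V(u))\to\infty$. If the limit of $\vartheta$ is not $0$, apply Lemma \ref{lem:switch} to two letters whose sizes differ by $1$.

Otherwise, fix $R$ and choose $j$ with $j^2(|\vartheta|+V(u))\to R$. Then $j\to\infty$ and $j=o(h)$. Write $D=E_1D_1E_2D_2$ with $E_1,E_2\in\cA^k$ and $D_1\in\cA^j$. Replacing $\Phi(D)$ by $\Phi(D_1)\Phi(D_2)$ costs $o(1)$. Summing over $E_1,E_2$ by \eqref{eq:mixa} gives
\[
|\varphi_h^{C,C'}(\vartheta,u)|\le|\varphi_j(\vartheta,u)|+O(\eps_k)+o(1).
\]
By Lemma \ref{lem:quad} and Corollary \ref{cor:clt}, $\limsup|\varphi_j(\vartheta,u)|\le e^{-c'\sqrt R}$. Let $k,R\to\infty$.
\end{proof}

Put $v_h=h^{-2}\det B_{h^2}$ and $v_0=1$. This sequence is regularly varying with index $-2-r$.

\begin{lemma}\label{lem:local}
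For each large enough $A$, uniformly in $h$, $n\in\Z$ and $y\in\R^r$,
\[
\P(S_h=n,\ \|G_h-y\|\le A)\lesssim v_h.
\]
The reverse bound holds when $h$ is large, $h^2\le n\le2h^2$ and $\|B_{h^2}^\top y\|\le1$.
\end{lemma}

\begin{proof}
For a law $\mu$ on $\Z\times\R^r$, let $Q(\mu)$ be the supremum of the masses of the sets $\{n\}\times\{z:\|z-y\|\le A\}$. Let $\Omega=[-\pi,\pi]\times\{\|u\|\le1/A\}$. Esseen's inequalities \cite{Ess68}, combined with Fourier inversion on $\Z$, give
\[
A^r\int_\Omega|\hat\mu|^2\lesssim Q(\mu)\lesssim A^r\int_\Omega|\hat\mu|,
\]
with constants depending only on $r$.

Let $\mu_h$ be the law of $(S_h,G_h)$, and put $h'=\lfloor h/3\rfloor$ and $h''=h-2h'$. For $A\ge2c$, cutting a word in three gives $Q(\mu_h)\lesssim Q(\mu_{h'}*\mu_{h'}*\mu_{h''})$. Apply Lemma \ref{lem:high} to $\varphi_{h''}$, taking $A\ge1/u_0$. The frequencies it does not cover have volume $O(v_h)$. Hence, for large $h$,
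\[
Q(\mu_h)\le c''v_h+c'\delta\,Q(\mu_{h'}),
\]
where $c'$ depends on neither $\delta$ nor $A$. As $v_{h'}\lesssim v_h$, a small $\delta$ gives the upper bound by induction. Covering by balls then gives $Q(\mu_h)\lesssim A^rv_h$ uniformly in large $A$.

For the lower bound, fix a Schwartz function $J\le\one_{\{\|z\|\le1/2\}}$ with positive integral and compactly supported Fourier transform. One can take a small multiple of $(1-4\|z\|^2)J_0(Nz)^2$, where $N$ is large and $J_0\neq0$ is a real Schwartz function with compactly supported transform. Our probability is at least $L^{-2}$ times the integral of $\one_{\{j=n\}}J((z-y)/A)$ against $\mu_{h'}*\mu_{h'}*\mu_{h''}(dj,dz)$.

Compute this integral by Fourier inversion. By the $L^2$ bound, the frequencies covered by Lemma \ref{lem:high} contribute $O(\delta A^rv_h)$ if $A$ is large. By Corollary \ref{cor:clt}, if $R$ and then $h$ are large, the others contribute
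\[
A^rv_h\Big(f\big(n/h^2,B_{h^2}^\top y\big)\int J+O(\delta)\Big),
\]
where $f$ is the density of the limit law. Since $f$ is bounded below on the range considered, a small $\delta$ concludes the proof.
\end{proof}

For the size alone, extremal cuts give an exact asymptotic.

\begin{proposition}\label{prop:llt}
Fix $t\in\bT$. As $h\to\infty$, uniformly in $C$ and $n\in\Z$,
\[
\sum_{D\in\cA^h,\ |D|=n}\nu(CDt)=\hn(C)\nu(t)\,h^{-2}\big(q_\omega(n/h^2)+o(1)\big).
\]
\end{proposition}

\begin{proof}
We first prove the analogue for $\hn(CDC')$, uniformly in $C,C'$. Write $D=D_1W_1D_2W_2D_3$, where $W_1,W_2\in\cA^{2k}$ and each $D_i$ has about $h/3$ letters. By \eqref{eq:sand},
\[
\hn(CDC')\le(M^+)^2\,\hn(CD_1W_1')\,\hn(W_1''D_2W_2')\,\hn(W_2''D_3C').
\]
Fix $W_1,W_2$. Divide each of the three factors by the values of $\hn$ at its two outer words, and let $\mu^{(i)}$ be the resulting measure for $|D_i|$. The case $r=0$ of Lemma \ref{lem:local} gives $\|\mu^{(i)}\|_\infty\lesssim h^{-2}$ and $\|\mu^{(i)}\|_2^2\lesssim h^{-2}$.

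Invert the Fourier transform of $\mu^{(1)}*\mu^{(2)}*\mu^{(3)}$. For $|\vartheta|\le R/h^2$, use \eqref{eq:mixa} and Corollary \ref{cor:clt}. Elsewhere, Lemma \ref{lem:high} applies to $\mu^{(2)}$, and Cauchy--Schwarz on the other two factors bounds the contribution by $O(\delta h^{-2})$. Thus, uniformly in $C,C',n$,
\[
h^2\,\mu^{(1)}*\mu^{(2)}*\mu^{(3)}\big(n-|W_1|-|W_2|\big)=q_\omega(n/h^2)+o(1).
\]
The left side is bounded uniformly in $W_1,W_2$. Sum over them by dominated convergence, let $k\to\infty$, and use \eqref{eq:mass}. Together with the matching lower bound, this proves the analogue.

Now write $D=D_1E$ with $E\in\cA^k$. We have $\nu(CD_1Et)\le M_t^+\hn(CD_1E')$. Apply the analogue to $D_1$, sum over $E$, and conclude by \eqref{eq:mass} in the same way.
\end{proof}

\section{Convergence of conditioned BGW trees}\label{sec:conv}

\subsection{Marked trees}

Fix $m\ge2$. Give a tree $T$ with marked vertices of types $i_1,\dots,i_m$ the weight $\nu(T)\gamma_{i_1}\cdots\gamma_{i_m}$. The marked trees of size $n$ have total weight $n^m\nu(|T|=n)$. After normalization, they describe $\cT_n$ with $m$ independent random points.

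The \emph{base} of a mark is its last ancestor of type $1$. The \emph{key vertices} are the bases and their pairwise last common ancestors of type $1$. There are at most $2m-1$ of them. Cut at each key vertex, and at the first vertices of type $1$ after it on the paths to the marks. Each key vertex yields a word leading to it, and a piece whose block carries at most $m$ holes and marks in total. If $\sum_tY(t)^mw(t)<\infty$, these pieces have finite total weight.

Call the marked tree \emph{generic} if it has $2m-1$ key vertices. It is then uniquely assembled from:
\begin{itemize}[nosep]
\item a planted plane binary shape with $m$ labelled leaves;
\item words $D_e$ on its edges, and forks $b_1,\dots,b_{m-1}$ at its branch points;
\item trees $t_1,\dots,t_m$ at its leaves, the choice of the $i$-th mark contributing $g(t_i)$.
\end{itemize}

Cut a word in two halves, and apply Lemma \ref{lem:local} to one half and \eqref{eq:small} to the other. For any fixed $A$ and all $n'\le n$, we get
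\begin{equation}\label{eq:edge}
\P(S_h=n',\ \|G_h-y\|\le A)\lesssim v_he^{-c'h/\sqrt n}.
\end{equation}
Assume that $\sum_tY(t)^mw(t)<\infty$. Consider the marked trees with $|T|=n$ and $\|G(T)-y\|\le A$ which have $j$ words, the longest having $h$ letters. Applying \eqref{eq:edge} to that word bounds their weight by a constant times
\begin{equation}\label{eq:apriori}
(1+h)^{j-1}v_he^{-c'h/\sqrt n}.
\end{equation}

\begin{lemma}\label{lem:generic}
Fix a shape, the forks $b_j$, the trees $t_i$ and a word $C_0$. Let $h_e/\sqrt n\to y_e>0$, and put $\bar y=\sum_ey_e$. Sum $\nu(T)$ over the words $D_e\in\cA^{h_e}$ such that $|T|=n$ and the word at the root begins with $C_0$. The result is
\[
(1+o(1))\,\hn(C_0)\prod_j\kappa(b_j)\prod_i\nu(t_i)\;n^{-1}q_{\omega\bar y}(1).
\]
For each $\eps>0$, the terms with $|\ell(D_e)-\tau h_e|>\eps\sqrt n$ for some $e$ contribute $o(1/n)$.
\end{lemma}

\begin{proof}
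First drop the constraint on $|T|$. Sum over the root word by \eqref{eq:mixb}. Then use recursively the estimate $\sum_{D,D'}\nu(b[Dt,D't'])\sim\kappa(b)\nu(t)\nu(t')$, which is uniform in $t,t'$ by Proposition \ref{prop:mix}. The total mass tends to $\hn(C_0)\prod\kappa(b_j)\prod\nu(t_i)$. Under the normalized measure, Corollary \ref{cor:clt} applies to each word conditionally on all the others. So the variables $|D_e|/n$ are asymptotically independent, with densities $q_{\omega y_e}$.

To restore the constraint, apply Proposition \ref{prop:llt} to an edge $e_0$ ending at a leaf. This multiplies the mass by
\[
n^{-1}\Big(\E\,q_{\omega y_{e_0}}\Big(1-\sum_{e\ne e_0}|D_e|/n\Big)+o(1)\Big)=n^{-1}\big(q_{\omega\bar y}(1)+o(1)\big).
\]
For the last claim, apply the ergodic theorem to $D_e$, and \eqref{eq:edge} with $r=0$ to another edge.
\end{proof}

\subsection{The canonical tilting converges}

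\begin{proof}[End of the proof of Theorem \ref{thm:tilt}]
(ii) Take $m=2$ and $r=0$. By \eqref{eq:apriori}, the non-generic marked trees have weight $O(\log n)$. For generic ones, \eqref{eq:edge} provides the dominating function $\bar y^{-2}e^{-c'\bar y}$, which is integrable on $\R_+^3$. There are two shapes, so Lemma \ref{lem:generic} gives
\[
n^2\nu(|T|=n)\sim2\kappa\alpha^2\sqrt n\int_{\R_+^3}q_{\omega\bar y}(1)\,dy=c_*\sqrt n,\qquad c_*=\frac12\sqrt{\frac\alpha{\pi\kappa}}.
\]

(iii) Let $m\ge2$ be arbitrary. Multiply the estimate of Lemma \ref{lem:generic} by $\prod g(t_i)$ and divide it by $n^m\nu(|T|=n)$. Sum the limit over forks and leaf trees. For each shape, the resulting density of $(h_e/\sqrt n)$ is
\[
\hn(C_0)\cdot2(\kappa\alpha)^m\,\bar y\,e^{-\kappa\alpha\bar y^2}.
\]
In the variables $z_e=\sqrt{2\kappa\alpha}\,y_e$, this is $\hn(C_0)$ times \eqref{eq:aldous}. Its total mass, over shapes, lengths and $C_0\in\cA^k$, is $1$. By Scheffé's lemma, the marked tree is generic with probability tending to $1$, and its forks and leaf trees are tight. No higher moment is used here. Put
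\[
\sigma=\sqrt{2\kappa\alpha}/\tau.
\]
The subtree of $\sigma n^{-1/2}\cdot\cT_n$ spanned by the root and the marks converges to that of $\crt$. Jointly, the first $k$ letters converge to an independent copy of $X_1\cdots X_k$. These letters determine the ball of radius $k-1$.

It remains to rule out long thin subtrees. Fix $\eps>0$ and $\eta<1/2$, and put $k=\lceil\eps\sqrt n\rceil$. If some $T_v$ has height at least $3k$ and size at most $\eta n$, then at least $k$ subtrees $T_{v'}$ have height at least $2k$ and size at most $\eta n$. By \eqref{eq:thin} and \eqref{eq:small}, trees of the latter kind have total weight $\lesssim k^{-1}e^{-c'\eps/\sqrt\eta}+e^{-\delta k}$. Other root types are again handled by grafting into a fixed context. Contexts with root of type $1$ and a given size in $[n/2,n]$ have weight $\lesssim n\cdot n^{-3/2}$, as one sees by filling the hole and using (ii). Markov's inequality gives, for $\cT_n$,
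\[
\P\big(\exists v:\ \hgt(T_v)\ge3k,\ |T_v|\le\eta n\big)\lesssim\eps^{-2}e^{-c'\eps/\sqrt\eta}+o(1).
\]

There are at most $1/\eta$ minimal subtrees $T_v$ of size greater than $\eta n$. With probability at least $1-\eta^{-1}(1-\eta)^m$, each contains a mark. Take $\eta$ small and then $m$ large. With high probability, every vertex is then within distance $3k$ of the spanned subtree. In particular the covering numbers of the rescaled trees are tight, so the empirical measure of the marks approximates the mass measure as $m\to\infty$, uniformly in large $n$. The spanned subtree therefore approximates the whole tree in the GHP distance, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:indep}
In the setting of Theorem \ref{thm:main}, fix $0<s_1<s_2$ and let $T$ have law $\nu(\,\cdot\mid s_1n\le|T|\le s_2n)$. Then
\[
\Big(|T|/n,\ \ \sigma|T|^{-1/2}\cdot T,\ \ (n/|T|)^{1/2}B_n^\top G(T)\Big)
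\]
converges in law. The three limits are independent, and the last two are $\crt$ and $\cN$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:tilt} deals with the first two coordinates. Add $m$ marks. By the preceding proof, we may restrict to generic marked trees with forks and leaf trees in a finite set, and with $(h_e/\sqrt n)$ in a compact subset of $(0,\infty)^{2m-1}$. Fix these data and drop the constraint on the size. As in Lemma \ref{lem:generic}, the pairs $(|D_e|/n,B_n^\top G(D_e))$ are asymptotically independent. Since $G(T)=\sum_eG(D_e)+O(1)$, the pair $(|T|/n,B_n^\top G(T))$ tends to $(\sS,\sqrt\sS\,\cN)$. Here $\cN$ is standard Gaussian and independent of $\sS$, whatever the fixed data. So $\cN$ is asymptotically independent of the size and the spanned subtree. Let $m\to\infty$.
\end{proof}

\subsection{Proof of the main result}

Lemma \ref{lem:indep} concerns macroscopic windows for $|T|$ and $G(T)$. We pass to bounded windows by removing or inserting one short word.

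\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a large $A$ and $y\in\R^r$, and set
\[
\mathcal E_n=\{|T|=n,\ \|G(T)-y\|\le A\},\qquad z_n=n^{-3/2}\det B_n.
\]
Let $Q_n$ be the image of $z_n^{-1}\nu(\,\cdot\cap\mathcal E_n)$ under $T\mapsto\sigma n^{-1/2}\cdot T$. We prove that, for closed sets $\cS$ and open sets $\mathcal O$,
\begin{equation}\label{eq:goal}
\limsup_nQ_n(\cS)\lesssim\P(\crt\in\cS),\qquad\liminf_nQ_n(\mathcal O)\gtrsim\P(\crt\in\mathcal O),
\end{equation}
with constants independent of $\cS$, $\mathcal O$ and $y$.

\emph{Tame words.} Call $D\in\cA^h$ \emph{tame} if
\[
|D|\le\Theta h^2,\qquad\|B_{h^2}^\top G(D)\|\le\Theta,\qquad\hgt(D)\le\Theta h.
\]
A letter of height at least $k$ either has $Y\ge k/2$, or is a fork carrying a tree of height at least $k/2$. Lemmas \ref{lem:basic} and \ref{lem:height} thus give $\P(\hgt(X_1)\ge k)\lesssim1/k$. Also $\E\,\ell(X_1\cdots X_h)=\tau h$. With Corollary \ref{cor:clt}, this shows that the probability that $X_1\cdots X_h$ is not tame tends to $0$ as $\Theta\to\infty$, uniformly in large $h$. We fix $\Theta$ large, and in particular such that this probability is at most $1/(16L)$.

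Below, $h=\lfloor\eta\sqrt n\rfloor$ with $\eta$ small. At scale $\sigma n^{-1/2}$, removing or inserting a word of size $O(h^2)$ and height $O(h)$ moves a tree by $O(\eta)$ in the GHP distance. By \eqref{eq:RV},
\begin{equation}\label{eq:volume}
v_h\cdot h^2n^{-3/2}\cdot\eta^r\sim z_n.
\end{equation}

\emph{Upper bound.} Use $m=r+2$ marks, which Lemma \ref{lem:basic}(v) allows. Sum \eqref{eq:apriori} over the length of the longest word. By regular variation, the marked trees in $\mathcal E_n$ have weight $\lesssim n^mz_n$. So the total mass of $Q_n$ is bounded, uniformly in $y$. For large $n$, those whose longest word has fewer than $\delta\sqrt n$ letters have weight $\lesssim\delta n^mz_n$.

Fix an integer $R$ and take $\eta\le\delta/(2R)$. In each remaining marked tree, consider the first $R$ consecutive subwords with $h$ letters of a longest word. They lie in its first half. By \eqref{eq:L}, the $\hn$-probability that at least $R/2$ of them are not tame is at most $2^R16^{-R/2}=2^{-R}$. Applying \eqref{eq:edge} to the second half of the word, we see that such marked trees have weight $\lesssim2^{-R}n^mz_n$.

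In every other marked tree $T$, remove one of the tame subwords $D$, chosen uniformly. Each choice has probability at most $2/R$. We obtain a marked tree $T'$ with $\nu(T)\lesssim\hn(D)\nu(T')$. For large $n$, it satisfies
\begin{equation}\label{eq:window}
n-\Theta h^2\le|T'|\le n,\qquad\|B_{h^2}^\top G(T')\|\le\Theta+1.
\end{equation}
Given $T'$ and its marks, there are at most $(2m-1)R$ possible positions for $D$. The condition $T\in\mathcal E_n$ fixes $|D|$, and fixes $G(D)$ up to a constant. By Lemma \ref{lem:local}, the possible words have total weight $\lesssim v_h$. Hence
\[
Q_n(\cS)\lesssim\delta+2^{-R}+\frac{v_h}{z_n}\,\nu\big(T'\text{ satisfies \eqref{eq:window}},\ \sigma n^{-1/2}\cdot T'\in\cS_\eta\big),
\]
where $\cS_\eta$ is a closed neighbourhood of $\cS$ of radius $O(\eta)$.

The size window in \eqref{eq:window} has measure $\asymp h^2n^{-3/2}$. By \eqref{eq:RV}, the second condition confines $B_n^\top G(T')$ to a ball of radius $O(\eta)$, which has Gaussian measure $\asymp\eta^r$. By Lemma \ref{lem:indep} and \eqref{eq:volume}, the upper limit of the last term is therefore $\lesssim\P(U_\eta\cdot\crt\in\cS_\eta)$, where $U_\eta=1+O(\eta^2)$ is a random scale factor. Let $\eta\to0$, then $R\to\infty$ and $\delta\to0$. This gives the first half of \eqref{eq:goal}.

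\emph{Lower bound.} If $\Theta$ is large enough, the lower bound of Lemma \ref{lem:local} remains true for words of height at most $\Theta h$. Indeed, a higher word has a half of height greater than $\Theta h/2$. This has small probability, and the upper bound of that lemma applies to the other half.

Take any tree $T'$ with $h^2\le n-|T'|\le2h^2$ and $\|B_{h^2}^\top(y-G(T'))\|\le1$. For large $A$, the words $D\in\cA^h$ with $\hgt(D)\le\Theta h$ and $DT'\in\mathcal E_n$ have weight $\gtrsim v_h$. Since $|T'|>n/2$, the tree $DT'$ determines both $D$ and $T'$. Sum over the trees $T'$ whose rescaled version lies at distance greater than $c'\eta$ from the complement of $\mathcal O$, with $c'$ large. Apply Lemma \ref{lem:indep} and \eqref{eq:volume}, and let $\eta\to0$. This gives the second half of \eqref{eq:goal}.

\emph{Conclusion.} Applied to the whole space, \eqref{eq:goal} gives $\nu(\mathcal E_n)\asymp z_n$. Applied to complements of neighbourhoods of compact sets, it gives tightness. By the portmanteau theorem, every limit of $Q_n$ lies between two fixed multiples of the law of $\crt$. For trees of size $n$,
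\[
\zeta(T)=w(T)\,e^{-nI(x)}e^{-\beta\cdot G(T)}\asymp\nu(T)\,e^{-nI(x)}e^{-\beta\cdot G(T)}.
\]
Taking $y=0$ proves (i) and (ii).

Finally, let $r=1$ and $\beta>0$. The event $\{G\ge0\}$ contains the window centred at $y=A$, which gives the lower bounds. It is covered by the windows centred at $y=0,1,2,\dots$, which carry summable factors $e^{-\beta y}$. The mass of $Q_n$ is bounded uniformly in $y$, so the upper bounds can be summed.
\end{proof}

\section{Open questions}\label{sec:open}

The following cases are not settled by our arguments.
\begin{enumerate}[label=(\textbf{Q.\arabic*})]
\item For which $F$ do the trees of Theorem \ref{thm:main} converge to $\crt$ itself?
\item For integer-valued $F$, under which arithmetic conditions can the bounded window be replaced by an exact value?
\item Which limits appear when $x$ lies on the boundary of $\mathcal K_F$? Paths show that they need not be Brownian.
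\item Without \ref{A2}, a tilting need not be regular. Proposition \ref{prop:mix} uses only criticality. Do stable trees and condensation arise in the same way as for BGW trees?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{ADG18} R. Abraham, J.-F. Delmas and H. Guo. Critical multi-type Galton--Watson trees conditioned to be large. \emph{J. Theoret. Probab.} 31, 2018.
\bibitem{ABST25} L. Addario-Berry, P. Beltran, B. Stufler and P. Thévenin. Scaling limits of multitype Bienaymé trees. arXiv:2507.23241.
\bibitem{Ald91} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1, 1991.
\bibitem{Ald93} D. Aldous. The continuum random tree III. \emph{Ann. Probab.} 21, 1993.
\bibitem{BS26} M. Bernard and R. Stephenson. The skeleton-blocks decomposition of Bienaymé trees, and applications to their local convergence. arXiv:2609.20657.
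\bibitem{Bow74} R. Bowen. Some systems with unique equilibrium states. \emph{Math. Systems Theory} 8, 1974.
\bibitem{Bra83} R. C. Bradley. On the $\psi$-mixing condition for stationary random sequences. \emph{Trans. Amer. Math. Soc.} 276, 1983.
\bibitem{DN12} B. Durhuus and G. M. Napolitano. Generic Ising trees. arXiv:1107.2964.
\bibitem{Ess68} C. G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 1968.
\bibitem{GL13} S. Gouëzel and S. P. Lalley. Random walks on co-compact Fuchsian groups. \emph{Ann. Sci. Éc. Norm. Supér.} 46, 2013.
\bibitem{HS21} B. Haas and R. Stephenson. Scaling limits of multi-type Markov branching trees. \emph{Probab. Theory Related Fields} 180, 2021.
\bibitem{HP26} E. Horton and E. Powell. Convergence to the Brownian CRT for critical branching Markov processes. arXiv:2601.05906.
\bibitem{Jan12} S. Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9, 2012.
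\bibitem{Kes63} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.
\bibitem{Kes86} H. Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincaré Probab. Statist.} 22, 1986.
\bibitem{Mie08} G. Miermont. Invariance principles for spatial multitype Galton--Watson trees. \emph{Ann. Inst. H. Poincaré Probab. Statist.} 44, 2008.
\bibitem{PT25} R. Poudevigne and P. Thévenin. Existence of critical tiltings and local limits of general size-conditioned Bienaymé--Galton--Watson multitype trees. arXiv:2503.11501.
\bibitem{RSW20} D. Ralaivaosaona, M. \v{S}ileikis and S. Wagner. A central limit theorem for almost local additive tree functionals. arXiv:1810.00467.
\bibitem{dR17} L. de Raphélis. Scaling limit of multitype Galton--Watson trees with infinitely many types. \emph{Ann. Inst. H. Poincaré Probab. Statist.} 53, 2017.
\bibitem{Ste18} R. Stephenson. Local convergence of large critical multi-type Galton--Watson trees and applications to random maps. \emph{J. Theoret. Probab.} 31, 2018.
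\bibitem{The23} P. Thévenin. Critical exponential tiltings for size-conditioned multitype Bienaymé--Galton--Watson trees. arXiv:2310.12897.
\end{thebibliography}

\end{document}
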